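\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\halmos}{\rule{1ex}{1.4ex}}
\newcommand{\pf}{{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\mbox{$\halmos$}\vspace{1em}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\BL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
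\newcommand{\tpi}{2\pi\sqrt{-1}}

\title{{\bf Associative algebras for (logarithmic) twisted modules via a subalgebra of the affinization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a vertex operator algebra and $g$ any automorphism of $V$. Huang and Yang proved
that the $g$-twisted zero-mode algebra is isomorphic to the $g$-twisted Zhu algebra, and that
every $g$-graded module for these algebras is the lowest degree space of a (logarithmic)
$g$-twisted $V$-module. We give a short proof of these results. The twisted affinization of $V$
is a vertex algebra with an action of $\C[t,t^{-1}]$. Its elements of degree less than $1$
generate a vertex subalgebra, and the quotient of this subalgebra by $t$ is the universal twisted
module generated by a lowest weight vector. Setting $t=1$ identifies the degree $0$ part of this
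module with the twisted Zhu algebra. The associativity of that algebra, the isomorphism and the
functors all follow. We also show that two supplementary finiteness assertions in the original
statement are false, and we prove corrected versions.
\end{abstract}

\section{Introduction}

Orbifold conformal field theories are built from a vertex operator algebra $V$ and a group of its
automorphisms, and their construction begins with the twisted modules for $V$. For automorphisms
of finite order, such modules go back to the work of Frenkel, Lepowsky and Meurman \cite{FLM} on
the moonshine module. Huang \cite{H2} defined $g$-twisted modules for an arbitrary automorphism
$g$. If $g$ is not semisimple, the twisted vertex operators contain the logarithm of the variable.
Their part without logarithms satisfies a Jacobi identity found by Bakalov \cite{B}.

A module with a lower bounded grading is usually studied through an associative algebra acting on
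its lowest degree space. For $g=1$, Zhu \cite{Z} defined this algebra as a quotient $A(V)$ of $V$,
and Huang \cite{H1} gave an isomorphic version $\tilde{A}(V)$ adapted to the torus. Frenkel and
Zhu \cite{FZ} described it as a subquotient of the universal enveloping algebra of $V$, called the
zero-mode algebra. Nagatomo and Tsuchiya \cite{NT} proved that the descriptions agree. Dong, Li
and Mason \cite{DLM1} extended Zhu's theory to $g$ of finite order. For arbitrary $g$, Huang and
Yang \cite{HY} introduced the corresponding algebras $A_{g}(V)$, $\tilde{A}_{g}(V)$ and
$Z_{g}(V)$. They proved that these three algebras are isomorphic, and that the functor
$\Omega_{g}$ taking a twisted module to its lowest degree space has a right inverse with a
universal property.

These results share one difficult step. The Jacobi identity shows that the relations defining
Zhu's algebra hold among zero modes. To show that there are no other relations, one has to produce
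a module whose lowest degree space is the whole algebra. In \cite{Z} and \cite{NT} this is done
with systems of correlation functions. In \cite{DLM1} and \cite{HY} one imposes weak associativity
on an induced module and checks by calculation that the lowest degree space survives. Li \cite{L}
finds modules inside the dual of $V$ by re-expanding rational functions, a method extended to
automorphisms of finite order by Li and Sun \cite{LS}. He's short proof of the isomorphism for
$g=1$ \cite{He} quotes the module from \cite{DLM2} at this step. For isomorphisms of this type
when $g$ has finite order, see \cite{HXX} and \cite{X}. Recently Nafcha \cite{N} recovered $A(V)$
as the zeroth homology of an algebra attached to a factorization algebra. For general $g$, we know
of no proof besides the one in \cite{HY}.

In this paper we obtain the required module as a subquotient of a vertex algebra, so that its
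Jacobi identity is inherited. The twisted affinization $\CL$ of $V$, spanned by the elements
$u\otimes t^{m}$, is a vertex algebra. Twisted $V$-modules are ordinary $\CL$-modules on which $t$
acts as the formal variable. Let $\CL^{+}$ be the vertex subalgebra generated by the
$u\otimes t^{m}$ with $\wt u-\Re(m)<1$. Then
\[
\CP=\CL^{+}/t\CL^{+}
\]
is the universal twisted module generated by a lowest weight vector. The difficult step reduces to
Lemma \ref{key}, which says that setting $t=1$ in the elements of $\CL^{+}$ of positive degree
gives exactly the relations of $A_{g}(V)$. Its proof consists of moving one operator to the left
end of a product. We use no result of \cite{HY} and no part of Zhu's theory. In particular, the
associativity of $A_{g}(V)$ is a consequence of the argument.

Several ingredients are due to others. The vertex algebra structure on an affinization is due to
Borcherds \cite{Bo}. Untwisting a module by passing to a twisted bundle of vertex algebras is the
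point of view of Frenkel and Szczesny \cite{FS}; for a description of logarithmic twisted modules
by connections, see Iwane \cite{I}. The idea closest to ours is that of Beilinson and Drinfeld
\cite[Section 3.6]{BD}, who obtain modules at a puncture from the fibres of chiral subalgebras
extending a given chiral algebra across the puncture. Proposition \ref{universal} is a variant of
Li's argument on vacuum-like vectors \cite[Section 4.7]{LL}. What we add is the choice of
$\CL^{+}$, the computation of its fibre in degree $0$ by setting $t=1$, and the resulting proof.

Our numbering and comments refer to the arXiv version of \cite{HY} of March 2016. We prove its
Theorem 6.1 and Corollaries 6.2 and 6.3 (the isomorphisms) and the existence and universal
property of the right inverses in its Theorems 5.3 and 5.6, for all $V$ and $g$. Those two
theorems also assert that the right inverses preserve lower boundedness and grading restriction.
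As stated, both assertions are false. We give counterexamples and prove corrected statements.

Section 2 describes twisted modules as $\CL$-modules, and Section 3 recalls the three algebras.
Section 4, which contains the main argument, constructs $\CP$ and computes its degree $0$ part.
The isomorphisms are deduced in Section 5 and the functors in Section 6.

\section{Twisted modules}

Throughout, $(V,Y,\one,\omega)$ is a vertex operator algebra and $g$ is an automorphism of $V$. We
write $\I$ for the imaginary axis and $\overline{\C}_{+}$ for the closed right half plane. In this
section we make the twisted affinization of $V$ into a vertex algebra and identify twisted
$V$-modules with certain modules for it.

We use the following elementary facts from \cite[Chapters 3 and 4]{LL}. A commutative associative
algebra with a derivation $d$ is a vertex algebra with $Y(f,x)h=(e^{xd}f)h$. A tensor product of
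vertex algebras is a vertex algebra. The subalgebra generated by a subset $S$ is spanned by the
monomials $\xi^{1}_{k_{1}}\cdots\xi^{s}_{k_{s}}\one$ with $\xi^{i}\in S$. On every module for a
vertex algebra,
\begin{align}
[\xi_{k},\eta_{l}]&=\sum_{j\in\N}\binom{k}{j}(\xi_{j}\eta)_{k+l-j},\label{comm}\\
Y(\xi_{k}\eta,x)&=\res_{x_{1}}\Big((x_{1}-x)^{k}Y(\xi,x_{1})Y(\eta,x)
-(-x+x_{1})^{k}Y(\eta,x)Y(\xi,x_{1})\Big).\label{iter}
\end{align}

For $m\in\C$, let $V^{[m]}$ be the generalized eigenspace of $g$ with eigenvalue $e^{\tpi m}$. We
call $u\in V$ {\it homogeneous} if it has a weight and lies in some $V^{[m]}$. The Jordan
decomposition gives $g=e^{\tpi(m+\CN)}$ on $V^{[m]}$, where $\CN$ is locally nilpotent and
preserves weights. The map $u\otimes v\mapsto u_{k}v$ intertwines $g\otimes g$ with $g$, so it
intertwines their semisimple parts and the logarithms of their unipotent parts. Hence
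$u_{k}v\in V^{[m+n]}$ for $u\in V^{[m]}$ and $v\in V^{[n]}$, and $\CN$ is a derivation of $V$.
Also $\CN\one=\CN\omega=0$. Put
\[
\CL=L(V,g)=\coprod_{m\in\C}V^{[m]}\otimes t^{m},
\]
and abbreviate $u\otimes t^{m}$ to $ut^{m}$.

\begin{lemma}\label{affinization}
The space $\CL$ is a vertex algebra with vacuum $\one=\one t^{0}$ and
\begin{equation}\label{YL}
Y_{\CL}(ut^{m},x)\,vt^{n}=Y\big((1+x/t)^{m+\CN}u,x\big)v\;t^{m+n}.
\end{equation}
\end{lemma}
\pf
Let $D$ be the commutative algebra with basis $t^{m}(\log t)^{k}$ ($m\in\C$, $k\in\N$) and
derivation $d/dt$. The map $ut^{m}\mapsto t^{m+\CN}u=t^{m}e^{\CN\log t}u$ embeds $\CL$ in the
vertex algebra $V\otimes D$. Since $\CN$ is a derivation, the vertex operator of $t^{m+\CN}u$
sends $t^{n+\CN}v$ to
\[
Y\big((t+x)^{m+\CN}u,x\big)t^{n+\CN}v=t^{m+n+\CN}\,Y\big((1+x/t)^{m+\CN}u,x\big)v,
\]
which is the image of the right-hand side of (\ref{YL}).
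\epfv

We grade $\CL=\coprod_{r\in\R}\CL_{r}$ by the {\it degree} $|ut^{m}|=\wt u-\Re(m)$, and we write
$\CL_{<1}$ for $\coprod_{r<1}\CL_{r}$, and so on. Let $\epsilon:\CL\to V$ be the evaluation
$ut^{m}\mapsto u$ at $t=1$. From (\ref{YL}) we read off
\begin{gather}
Y_{\CL}(\xi,x)t\eta=tY_{\CL}(\xi,x)\eta,\qquad Y_{\CL}(t\xi,x)=(t+x)Y_{\CL}(\xi,x),\label{t}\\
|\xi_{k}\eta|=|\xi|+|\eta|-k-1,\qquad |t\xi|=|\xi|-1,\label{deg}\\
\epsilon\big(Y_{\CL}(ut^{m},x)\eta\big)=Y\big((1+x)^{m+\CN}u,x\big)\epsilon(\eta).\label{ev}
\end{gather}

\begin{defn}\label{weak}
{\rm A {\it weak $g$-twisted $V$-module} is a vector space $W$ with a linear map
$\CL\to\mathrm{End}\,W$, $ut^{m}\mapsto u(m)$, such that $u(m)w=0$ when $\Re(m)$ is large (for
fixed $u$ and $w$), $\one(m)=\delta_{m,-1}$, and
\begin{multline}\label{jacobi}
\sum_{k\in\N}(-1)^{k}\binom{l}{k}\Big(u(m+l-k)v(n+k)-(-1)^{l}v(n+l-k)u(m+k)\Big)\\
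=\sum_{j\in\N}\left(\left(\binom{m+\CN}{j}u\right)_{l+j}v\right)(m+n-j)
\end{multline}
for $u\in V^{[m]}$, $v\in V^{[n]}$ and $l\in\Z$.}
\end{defn}

Formula (\ref{jacobi}) is the component form of Bakalov's Jacobi identity for the series
$Y_{0}(u,x)=\sum_{m}u(m)x^{-m-1}$. (In \cite[Theorem 2.7]{HY} the generating-function form is
correct, but the indices in the component form are misprinted.) The case $v=\one$, $n=0$, $l=-2$
is
\begin{equation}\label{derivative}
(L(-1)u)(m)+((m+\CN)u)(m-1)=0.
\end{equation}

\begin{lemma}\label{untwist}
Let $Y_{W}:\CL\to\Hom(W,W((x)))$ be a linear map such that
\begin{equation}\label{t=x}
Y_{W}(t\xi,x)=xY_{W}(\xi,x).
\end{equation}
Let $\Delta(\xi,\eta)$ be the difference of the two sides of the ordinary Jacobi identity
\begin{multline*}
x_{0}^{-1}\delta\left(\frac{x_{1}-x_{2}}{x_{0}}\right)Y_{W}(\xi,x_{1})Y_{W}(\eta,x_{2})
-x_{0}^{-1}\delta\left(\frac{x_{2}-x_{1}}{-x_{0}}\right)Y_{W}(\eta,x_{2})Y_{W}(\xi,x_{1})\\
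=x_{1}^{-1}\delta\left(\frac{x_{2}+x_{0}}{x_{1}}\right)Y_{W}(Y_{\CL}(\xi,x_{0})\eta,x_{2}).
\end{multline*}
Then $\Delta(t^{p}\xi,t^{q}\eta)=x_{1}^{p}x_{2}^{q}\Delta(\xi,\eta)$ for $p,q\in\Z$. Moreover, the
formula $Y_{W}(ut^{m},x)=x^{m}Y_{0}(u,x)$ identifies weak $g$-twisted $V$-modules with
$\CL$-modules satisfying (\ref{t=x}).
\end{lemma}
\pf
By (\ref{t}) and (\ref{t=x}), replacing $\eta$ by $t\eta$ multiplies all three terms by $x_{2}$.
Replacing $\xi$ by $t\xi$ multiplies the first two by $x_{1}$ and the third by $x_{2}+x_{0}$,
which the delta function turns into $x_{1}$. This proves the first assertion.

Condition (\ref{t=x}) says that $\xi_{k}=(t^{k}\xi)_{0}$ on $W$. So to give $Y_{W}$ is to give the
operators $u(m)=(ut^{m})_{0}$. The identity (\ref{jacobi}) is the vanishing of the coefficient of
$x_{0}^{-l-1}x_{1}^{-1}x_{2}^{-1}$ in $\Delta(ut^{m},vt^{n})$. By the first assertion, every
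coefficient of $\Delta$ is of this form. The truncation and vacuum conditions clearly correspond.
\epfv

For a weak $g$-twisted $V$-module $W$, the space of {\it lowest weight vectors} is
\begin{align*}
\Omega_{g}(W)&=\{w\in W\;|\;u(m)w=0\text{ whenever }\Re(\wt u-m-1)<0\}\\
&=\{w\in W\;|\;Y_{W}(\xi,x)w\in W[[x]]\text{ for all }\xi\in\CL_{<1}\}.
\end{align*}

\begin{defn}\label{graded}
{\rm A weak $g$-twisted $V$-module
$W=\coprod_{n\in\overline{\C}_{+},\,\alpha\in\C/\Z}W_{n}^{[\alpha]}$ with an action of $g$ is
{\it $\overline{\C}_{+}$-graded} if the following conditions hold:
\begin{enumerate}
\item $u(m)W_{n}\subset W_{n+\wt u-m-1}$, where $W_{n}=0$ for $\Re(n)<0$.
\item $\Omega_{g}(W)=\coprod_{n\in\I}W_{n}$.
\item $W^{[\alpha]}$ is the generalized eigenspace of $g$ with eigenvalue $e^{\tpi\alpha}$, and
$g\,u(m)=(gu)(m)\,g$.
\end{enumerate}
Homomorphisms of such modules are linear maps commuting with $g$ and with all $u(m)$.}
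\end{defn}

The rest of this section checks that these are the modules of \cite[Definition 2.1]{HY}. It is not
needed for the isomorphism theorem. In that definition the structure is a map
$Y^{g}:V\otimes W\to W\{x\}[\log x]$ whose coefficients satisfy Conditions 1--3, with
$Y^{g}(\one,x)=1$ and $Y^{g}(L(-1)u,x)=\frac{d}{dx}Y^{g}(u,x)$. There are two further axioms. For
$p\in\Z$, let $Y^{g;p}(u,z)$ be the value of $Y^{g}(u,x)$ at
$\log x=l_{p}(z)=\log|z|+\sqrt{-1}(\arg z+2\pi p)$, where $0\le\arg z<2\pi$. {\it Equivariance}
says that $Y^{g;p+1}(gu,z)=Y^{g;p}(u,z)$. {\it Duality} concerns the series
\begin{gather*}
\langle w',Y^{g;p}(u,z_{1})Y^{g;p}(v,z_{2})w\rangle,\qquad
\langle w',Y^{g;p}(v,z_{2})Y^{g;p}(u,z_{1})w\rangle,\\
\langle w',Y^{g;p}(Y(u,z_{0})v,z_{2})w\rangle,
\end{gather*}
where $z_{0}=z_{1}-z_{2}$, $w\in W$ and $w'$ is in the graded dual of $W$. It says that they
converge absolutely for $|z_{1}|>|z_{2}|>0$, $|z_{2}|>|z_{1}|>0$ and $|z_{2}|>|z_{0}|>0$,
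respectively. It also says that for $|\arg z_{1}-\arg z_{2}|<\frac{\pi}{2}$ their sums all equal
$z_{0}^{-s}F(l_{p}(z_{1}),l_{p}(z_{2}))$, for some $s\in\Z_{+}$ and some exponential polynomial
$F(y_{1},y_{2})$, that is, a finite linear combination of functions
$y_{1}^{k}y_{2}^{l}e^{ay_{1}+by_{2}}$ with $k,l\in\N$ and $a,b\in\C$.

\begin{prop}\label{analytic}
The maps $Y^{g}$ satisfying these axioms are exactly the maps $Y^{g}(u,x)=Y_{0}(x^{-\CN}u,x)$
obtained from $\overline{\C}_{+}$-graded weak $g$-twisted $V$-modules.
\end{prop}
\pf
Let $u\in V^{[a]}$, and let $f(y)$ be the coefficient of $x^{-m-1}$ in $Y^{g}(x^{\CN}u,x)w$, as a
polynomial in $y=\log x$. Since $g=e^{\tpi(a+\CN)}$ on $V^{[a]}$, equivariance is equivalent to
the equations $f(y+\tpi)=e^{\tpi(m-a)}f(y)$. Such an equation holds if and only if $f$ is
constant, and is $0$ unless $m\in a+\Z$. So equivariance says that $Y^{g}(x^{\CN}u,x)$ has the
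form $Y_{0}(u,x)=\sum_{m\in a+\Z}u(m)x^{-m-1}$. Conditions 1--3 and the vacuum condition for
$Y^{g}$ and for $Y_{0}$ are then the same, Condition 1 gives truncation, and the derivative
property becomes (\ref{derivative}). Define $Y_{W}$ as in Lemma \ref{untwist}. It remains to show
that duality is equivalent to $\Delta=0$.

Let $\xi=ut^{m}$ and $\eta=vt^{n}$. In the three series, substitute $z_{1}^{m+\CN}u$ for $u$ and
$z_{2}^{n+\CN}v$ for $v$. In the third, read $z_{1}^{m+\CN}$ as
$z_{2}^{m+\CN}(1+z_{0}/z_{2})^{m+\CN}$; this agrees with the branch $l_{p}(z_{1})$ when
$|\arg z_{1}-\arg z_{2}|<\frac{\pi}{2}$. The substitution is invertible, and it preserves absolute
convergence and the form of the sum. By (\ref{YL}), it produces the three Laurent series
\begin{gather*}
S_{1}=\langle w',Y_{W}(\xi,z_{1})Y_{W}(\eta,z_{2})w\rangle,\qquad
S_{2}=\langle w',Y_{W}(\eta,z_{2})Y_{W}(\xi,z_{1})w\rangle,\\
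S_{3}=\langle w',Y_{W}(Y_{\CL}(\xi,z_{0})\eta,z_{2})w\rangle.
\end{gather*}
If duality holds, then $S_{1}$ is single valued on $|z_{1}|>|z_{2}|>0$. By analytic continuation,
the corresponding $F$ has period $\tpi$ in each variable, so it is a Laurent polynomial in
$e^{y_{1}}$ and $e^{y_{2}}$. Thus duality is equivalent to the statement that $S_{1},S_{2},S_{3}$
are the expansions, in the three regions, of one element of
$\C[z_{1}^{\pm1},z_{2}^{\pm1},(z_{1}-z_{2})^{-1}]$.

The three expansions of any such function satisfy the delta-function identity displayed in Lemma
\ref{untwist} \cite[Proposition 3.1.1]{FHL}, so duality implies $\Delta=0$. Conversely, $\Delta=0$
gives $(z_{1}-z_{2})^{s}S_{1}=(z_{1}-z_{2})^{s}S_{2}$ for large $s$. For homogeneous data this
series is homogeneous and lower truncated in both variables, hence is a Laurent polynomial. So
$S_{1}$ and $S_{2}$ are expansions of one function as above. The identity $\Delta=0$ determines
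$S_{3}$ from them, so $S_{3}$ is the third expansion.
\epfv

\section{The twisted Zhu algebras and the twisted zero-mode algebra}

In this section we recall the definitions of \cite{HY} and rewrite those for $A_{g}(V)$ in terms
of $\CL$.

For homogeneous $u\ne0$ there is a unique $m$ with $u\in V^{[m]}$ and $0\le\wt u-\Re(m)<1$. Put
$\BL u=mu$ and $\hat{u}=ut^{m}$, and extend linearly. The map $u\mapsto\hat{u}$ is the inverse of
the bijection $\epsilon:\coprod_{0\le r<1}\CL_{r}\to V$. For $k\in\Z$, consider the elements
\begin{gather}
\res_{x}\,x^{k}\,Y\big((1+x)^{\BL+\CN}u,x\big)v,\label{zhu}\\
\res_{y}\,y^{k}\,Y\left((1+y)^{\BL-L(0)+\CN}u,\frac{\log(1+y)}{\tpi}\right)v.\label{zhu-tilde}
\end{gather}
For $k=-1$ they are the products $u*_{g}v$ and $u\bullet_{g}v$. The spaces $O_{g}(V)$ and
$\tilde{O}_{g}(V)$ are spanned by the elements (\ref{zhu}) and (\ref{zhu-tilde}), respectively,
with $u\in V^{[m]}$ and $v\in V$, where $k\le-2$ if $\Re(m)\in\Z$ and $k\le-1$ otherwise. Set
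\[
A_{g}(V)=V/O_{g}(V),\qquad\tilde{A}_{g}(V)=V/\tilde{O}_{g}(V).
\]
For now these are only vector spaces. By (\ref{ev}),
\begin{equation}\label{zhu-L}
u*_{g}v=\epsilon(\hat{u}_{-1}\hat{v}),\qquad
O_{g}(V)=\mathrm{span}\{\epsilon(\hat{u}_{k}\hat{v})\;|\;u,v\text{ homogeneous},\ |\hat{u}|-k-1>0\}.
\end{equation}

Let $T=\coprod_{k\in\C}T_{k}$ be the tensor algebra of $\CL$, in which the generator $ut^{m}$ is
written $u(m)$ and has weight $\wt u-m-1$. Complete each $T_{k}$ with respect to the subspaces
$\sum_{\Re(j)\ge n}T_{k+j}T_{-j}$, $n\in\Z$. Multiplying by a homogeneous element changes $n$ by a
bounded amount, so the direct sum of the completions is an algebra with continuous multiplication.
Its quotient by the relations (\ref{jacobi}), (\ref{derivative}) and $\one(m)=\delta_{m,-1}$ is
the {\it $g$-twisted universal enveloping algebra} $U=U_{g}(V)=\coprod_{k}U_{k}$.

Let $I_{k}$ be the closure of $\sum_{\Re(j)>0}U_{k+j}U_{-j}$ in $U_{k}$. Then $I=\coprod_{k}I_{k}$
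is a left ideal of $U$, and $\coprod_{k\in\I}I_{k}$ is a two-sided ideal of
$\coprod_{k\in\I}U_{k}$. The {\it $g$-twisted zero-mode algebra} is
\[
Z_{g}(V)=\coprod_{k\in\I}U_{k}/I_{k}.
\]
(The closure is not displayed in \cite[Definition 3.6]{HY}, but it is used in the proof of
Proposition 3.7 there.) For homogeneous $u$ with $\hat{u}=ut^{m}$, put $o_{g}(u)=u(m-1)$ if
$|\hat{u}|=0$ and $o_{g}(u)=0$ otherwise. Extend $o_{g}$ linearly, and let $[o_{g}(u)]$ be the
class of $o_{g}(u)$ in $Z_{g}(V)$. If $|\hat{u}|=0$, then $o_{g}(u)$ acts on every weak
$g$-twisted $V$-module as $\hat{u}_{-1}$.

\section{The universal twisted module}

In this section we construct the module $\CP$, prove its universal property and compute its degree
$0$ part.

Let $\CL^{+}$ be the vertex subalgebra of $\CL$ generated by $\CL_{<1}$. It is graded. It is
stable under $t$, because $t=(t\one)_{-1}$ and $|t\one|=-1$. For every $\xi\in\CL$ we have
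$t^{p}\xi\in\CL^{+}$ when $p$ is large. Define
\[
\CP=\CL^{+}/t\CL^{+}=\coprod_{r\in\R}\CP_{r},
\]
and write $\bar{\eta}$ for the class of $\eta\in\CL^{+}$.

\begin{prop}\label{module}
The space $\CP$ is a weak $g$-twisted $V$-module with $\xi_{k}\bar{\eta}=\overline{\xi_{k}\eta}$
for $\xi,\eta\in\CL^{+}$. It is generated by $\bar{\one}$. The operator $u(m)$ has degree
$\Re(\wt u-m-1)$, and $\CP_{r}=0$ for $r<0$. In particular, $\CP_{0}\subset\Omega_{g}(\CP)$.
\end{prop}
\pf
By (\ref{t}), $t\CL^{+}$ is an $\CL^{+}$-submodule of $\CL^{+}$, and the $\CL^{+}$-module $\CP$
satisfies $Y_{\CP}(t\xi,x)=xY_{\CP}(\xi,x)$ for $\xi\in\CL^{+}$. So we may define
$Y_{\CP}(\xi,x)=x^{-p}Y_{\CP}(t^{p}\xi,x)$ for all $\xi\in\CL$, using any large $p$, and
(\ref{t=x}) holds. For $\xi,\eta\in\CL$ and large $p$, Lemma \ref{untwist} gives
\[
x_{1}^{p}x_{2}^{p}\Delta(\xi,\eta)=\Delta(t^{p}\xi,t^{p}\eta)=0.
\]
Hence $\CP$ is a weak $g$-twisted $V$-module. It is generated by $\bar{\one}$ because
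$\bar{\eta}=\eta_{-1}\bar{\one}$. The degree of $u(m)$ follows from (\ref{deg}). If $|\eta|<0$,
then $t^{-1}\eta\in\CL_{<1}\subset\CL^{+}$, so $\bar{\eta}=0$.
\epfv

\begin{prop}\label{universal}
Let $W$ be a weak $g$-twisted $V$-module and $w\in\Omega_{g}(W)$. Then
$\phi_{w}(\bar{\eta})=\eta_{-1}w$ defines the unique module map $\CP\to W$ sending $\bar{\one}$ to
$w$.
\end{prop}
\pf
For $\xi\in\CL_{<1}$, the series $Y_{W}(\xi,x_{1})w$ has no negative powers of $x_{1}$. So the
second term of (\ref{iter}) vanishes on $w$, and
\[
Y_{W}(\xi_{k}\eta,x)w=\sum_{j\in\N}\binom{k}{j}(-x)^{j}\xi_{k-j}Y_{W}(\eta,x)w.
\]
By induction on the length of a monomial, $Y_{W}(\eta,x)w\in W[[x]]$ for all $\eta\in\CL^{+}$.
Setting $x=0$ shows that the constant term $\phi(\eta)=\eta_{-1}w$ satisfies
$\phi(\xi_{k}\eta)=\xi_{k}\phi(\eta)$, and (\ref{t=x}) shows that $\phi(t\eta)=0$. Thus $\phi$
descends to $\CP$. It is a module map, since every $u(m)$ is of the form $\xi_{k}$ with
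$\xi\in\CL_{<1}$. It is unique because $\bar{\one}$ generates $\CP$.
\epfv

The next lemma connects $\CP$ with Zhu's relations.

\begin{lemma}\label{key}
We have $\epsilon(\CL^{+}_{>0})=O_{g}(V)$.
\end{lemma}
\pf
The elements $\hat{u}_{k}\hat{v}$ in (\ref{zhu-L}) lie in $\CL^{+}$ and have degree
$(|\hat{u}|-k-1)+|\hat{v}|>0$. This gives one inclusion.

For the other, consider a monomial $\xi^{1}_{k_{1}}\cdots\xi^{s}_{k_{s}}\one$ of positive degree,
with homogeneous $\xi^{i}\in\CL_{<1}$. One of its factors is an operator of positive degree. Move
that factor to the left end. By (\ref{deg}), $\xi_{j}\eta\in\CL_{<1}$ whenever
$\xi,\eta\in\CL_{<1}$ and $j\ge0$. So by (\ref{comm}), the monomial changes by shorter monomials
of the same kind and degree. By induction on $s$, every element of $\CL^{+}_{>0}$ is a sum of
elements $\xi_{k}\eta$ with $\xi=ut^{m}\in\CL_{<1}$ and $|\xi|-k-1>0$.

For such an element, $\xi=t^{j}\hat{u}$ with $j\in\N$. Put $v=\epsilon(\eta)$. By (\ref{ev}),
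\[
\epsilon(\xi_{k}\eta)=\sum_{i=0}^{j}\binom{j}{i}\epsilon(\hat{u}_{k+i}\hat{v}).
\]
Here $|\hat{u}|-(k+i)-1\ge|\xi|-k-1>0$, so every term lies in $O_{g}(V)$ by (\ref{zhu-L}).
\epfv

\begin{thm}\label{top}
The map $\theta:V\to\CP_{0}$, $\theta(v)=o_{g}(v)\bar{\one}$, is surjective and has kernel
$O_{g}(V)$. Moreover, $\theta(u*_{g}v)=o_{g}(u)\theta(v)$ for $u,v\in V$.
\end{thm}
\pf
By definition, $\theta(v)$ is the class of the degree $0$ component of $\hat{v}$. Every element of
$\CL_{0}$ is of the form $\hat{v}$, so $\theta$ is surjective.

Let $v=\epsilon(\zeta)$ with $\zeta\in\CL^{+}_{r}$ and $r>0$. Then
$\hat{v}=t^{\lfloor r\rfloor}\zeta$. This element has positive degree if $r\notin\Z$, and it lies
in $t\CL^{+}$ if $r\in\Z$. In both cases $\theta(v)=0$. Conversely, suppose that $\theta(v)=0$.
Then $\hat{v}=t\zeta+\eta$ with $\zeta\in\CL^{+}_{1}$ and
$\eta\in\coprod_{0<r<1}\CL_{r}\subset\CL^{+}_{>0}$, so
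$v=\epsilon(\zeta+\eta)\in\epsilon(\CL^{+}_{>0})$. By Lemma \ref{key}, the kernel is $O_{g}(V)$.

Let $u$ and $v$ be homogeneous, so that $u*_{g}v=\epsilon(\hat{u}_{-1}\hat{v})$. If
$|\hat{u}|=|\hat{v}|=0$, then $\hat{u}_{-1}\hat{v}\in\CL_{0}$, and both sides of the last formula
in the theorem equal its class. Otherwise $\hat{u}_{-1}\hat{v}\in\CL^{+}_{>0}$, and both sides are
$0$.
\epfv

\section{Isomorphisms of the three algebras}

In this section we identify $\CP$ with $U/I$ and deduce the isomorphisms.

\begin{thm}\label{isomorphism}
The map $v\mapsto[o_{g}(v)]$ from $V$ to $Z_{g}(V)$ is surjective, has kernel $O_{g}(V)$, and
satisfies $[o_{g}(u*_{g}v)]=[o_{g}(u)][o_{g}(v)]$. Consequently $*_{g}$ makes $A_{g}(V)$ an
associative algebra with identity $\one+O_{g}(V)$, and this algebra is isomorphic to $Z_{g}(V)$.
\end{thm}
\pf
Let $Q=U/I$. Each $I_{k}$ is open in $U_{k}$, so $Q_{k}=U_{k}/I_{k}$ is discrete. Hence the dense
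subspace $T_{k}$ maps onto $Q_{k}$, and the infinite sums in (\ref{jacobi}) act on $Q$ term by
term. Also $Q_{k}=0$ for $\Re(k)<0$. So $Q$ is a weak $g$-twisted $V$-module generated by
$1+I\in\Omega_{g}(Q)$. Proposition \ref{universal} gives a module map $\CP\to Q$ sending
$\bar{\one}$ to $1+I$.

In the other direction, $T$ acts on $\CP$, and $T_{-j}\CP_{r}=0$ when $\Re(j)>r$. So the action
extends continuously to the completions. It factors through $U$, and $I\bar{\one}=0$. We obtain a
module map $\psi:Q\to\CP$ with $\psi(X+I)=X\bar{\one}$.

These two maps exchange the generators, so they are mutually inverse. Since
$\psi(Q_{k})\subset\CP_{\Re(k)}$, the map $\psi$ restricts to a linear isomorphism
$Z_{g}(V)\to\CP_{0}$. It sends $[o_{g}(v)]$ to $\theta(v)$ and $[o_{g}(u)][o_{g}(v)]$ to
$o_{g}(u)\theta(v)$. Now apply Theorem \ref{top}, and note that $o_{g}(\one)=1$.
\epfv

For $\tilde{A}_{g}(V)$ we use the change of coordinates formula \cite[(1.5)]{H1}. It states that
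there is an invertible operator $\CU(1)=(\tpi)^{L(0)}\exp(-\sum_{j>0}A_{j}L(j))$ on $V$, with
suitable $A_{j}\in\C$, such that
\begin{equation}\label{coordinate}
\CU(1)Y(u,x)\CU(1)^{-1}=Y\big(e^{\tpi xL(0)}\CU(1)u,\,e^{\tpi x}-1\big).
\end{equation}

\begin{cor}\label{tilde}
The product $\bullet_{g}$ makes $\tilde{A}_{g}(V)$ an associative algebra, and $\CU(1)$ induces an
isomorphism $\tilde{A}_{g}(V)\to A_{g}(V)$. In particular, $\tilde{A}_{g}(V)\cong Z_{g}(V)$.
\end{cor}
\pf
The operator $\CU(1)$ fixes $\one$ and commutes with $g$. So it commutes with $\CN$ and with
$\BL-L(0)$, which is a scalar on each $V^{[m]}$. By (\ref{coordinate}), it sends the element
(\ref{zhu-tilde}) for $u,v$ to the element (\ref{zhu}) for $\CU(1)u,\CU(1)v$, with the same $k$.
Hence it carries $\tilde{O}_{g}(V)$ onto $O_{g}(V)$ and $\bullet_{g}$ to $*_{g}$.
\epfv

\section{Functors between the module categories}

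In this section we construct a right inverse of $\Omega_{g}$ and then discuss finiteness
conditions.

The automorphism $g$ acts on $\CL$ by $ut^{m}\mapsto(gu)t^{m}$. This action preserves the
products, the degree and multiplication by $t$, so $g$ acts on $\CP$. It also acts on the three
algebras, and the maps of Sections 4 and 5 commute with $g$. We therefore identify $A_{g}(V)$,
$\tilde{A}_{g}(V)$, $Z_{g}(V)$ and $\CP_{0}$, and call the result $A$. An $A$-module $M$ is
{\it $g$-graded} if it has an action of $g$ with $g(aw)=(ga)(gw)$ and is the direct sum of the
generalized eigenspaces $M^{[\alpha]}$. Homomorphisms of such modules commute with $g$.

For a weak $g$-twisted $V$-module $W$, $w\in\Omega_{g}(W)$ and $p\in\CP$, write
$p\cdot w=\phi_{w}(p)$. If $W$ has an action of $g$ with $g\,u(m)=(gu)(m)\,g$, then
$g(p\cdot w)=gp\cdot gw$.

\begin{lemma}\label{bimodule}
This operation makes $\Omega_{g}(W)$ a left $A$-module on which $v+O_{g}(V)$ acts as $o_{g}(v)$.
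It makes $\CP$ a right $A$-module on which $A$ acts by degree preserving module maps. For
$p\in\CP$, $q\in A$ and $w\in\Omega_{g}(W)$,
\begin{equation}\label{assoc}
(p\cdot q)\cdot w=p\cdot(q\cdot w).
\end{equation}
\end{lemma}
\pf
Module maps preserve lowest weight vectors, so $q\cdot w\in\Omega_{g}(W)$. Both sides of
(\ref{assoc}) are module maps in $p$ sending $\bar{\one}$ to $q\cdot w$, so they agree. We have
$\theta(v)\cdot w=\phi_{w}(o_{g}(v)\bar{\one})=o_{g}(v)w$. By Theorem \ref{top}, the operation on
$\CP_{0}\times\CP_{0}$ is therefore the product of $A$. The module axioms are now special cases of
(\ref{assoc}), and $\bar{\eta}\cdot q=\eta_{-1}q$ has the same degree as $\eta$.
\epfv

Thus $\Omega_{g}$ is a functor from $\overline{\C}_{+}$-graded weak $g$-twisted $V$-modules to
$g$-graded $A$-modules. The functor in the next theorem serves for all three functors $H_{g}$,
$S_{g}$ and $\tilde{S}_{g}$ of \cite{HY}.

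\begin{thm}\label{functor}
There is a functor $H_{g}$ from $g$-graded $A$-modules to $\overline{\C}_{+}$-graded weak
$g$-twisted $V$-modules such that $\Omega_{g}\circ H_{g}=1$ and restriction gives a bijection
\[
\Hom(H_{g}(M),W)\longrightarrow\Hom(M,\Omega_{g}(W))
\]
for all $M$ and $W$. In particular, there is a natural surjective homomorphism from
$H_{g}(\Omega_{g}(W))$ onto the submodule of $W$ generated by $\Omega_{g}(W)$.
\end{thm}
\pf
The weak $g$-twisted $V$-module $E=\CP\otimes_{A}M$ is graded by the spaces
$E_{r}=\CP_{r}\otimes_{A}M$, $r\ge0$, and is generated by $E_{0}=M$. The diagonal action of $g$ on
$E$ is locally finite, preserves each $E_{r}$ and satisfies $g\,u(m)=(gu)(m)\,g$.

Call a $g$-stable graded submodule $K$ of $E$ {\it saturated} if $E/K$ has no nonzero lowest
weight vector of positive degree. An intersection of saturated submodules is saturated, so there
is a smallest one, $K(M)$. Let $R$ be the largest graded submodule of $E$ with $R_{0}=0$. It is
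$g$-stable. A lowest weight vector $w$ of degree $r>0$ in $E/R$ generates the submodule
$\CP\cdot w$, whose degrees are at least $r$, so $w=0$ by the maximality of $R$. Thus $R$ is
saturated, and $K(M)\subset R$.

It follows that $H_{g}(M)=E/K(M)$ has degree $0$ part $M$ and that $\Omega_{g}(H_{g}(M))=M$. Give
the elements of real degree $r$ in $H_{g}(M)^{[\alpha]}$ the complex degree
$r-\sqrt{-1}\,\Im(\alpha)$. Since $u(m)$ changes $\alpha$ by $m$, all conditions of Definition
\ref{graded} hold.

Let $f:M\to\Omega_{g}(W)$ be a homomorphism. By (\ref{assoc}), $F(p\otimes w)=p\cdot f(w)$ defines
a module map $F:E\to W$. It commutes with $g$ and sends $E_{r}$ into $\coprod_{\Re(n)=r}W_{n}$. By
Condition 2 for $W$, its kernel is saturated. So $F$ factors through $H_{g}(M)$. It is the only
extension of $f$, since $M$ generates $H_{g}(M)$. Taking $W=H_{g}(M')$ defines $H_{g}$ on
homomorphisms. Taking $f$ to be the identity of $\Omega_{g}(W)$ gives the last assertion.
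\epfv

\begin{rema}
{\rm The quotient by $K(M)$ cannot be omitted. For the universal Virasoro vertex operator algebra
and a one-dimensional $M$ of weight $0$, the induced module $E$ is a Verma module, and
$L(-1)M$ is a nonzero subspace of $\Omega_{g}(E)$ of degree $1$.}
\end{rema}

We turn to finiteness conditions. Let $X$ be a $\overline{\C}_{+}$-graded weak $g$-twisted
$V$-module or a $g$-graded $A$-module. Suppose that $X$ is the direct sum of the simultaneous
generalized eigenspaces $X^{[\alpha]}_{[n]}$ of $g$ and of $L(0)=o_{g}(\omega)$; the eigenvalue
$n$ is the {\it weight}. Following \cite{HY}, $X$ is {\it lower bounded} if for each $\alpha$ and
$n$ we have $X^{[\alpha]}_{[n+l]}=0$ for all sufficiently negative real $l$. It is
{\it grading restricted} if in addition each $X^{[\alpha]}_{[n]}$ is finite dimensional. We call
$X$ {\it uniformly lower bounded} if the real parts of all its weights are bounded below.

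\begin{prop}\label{finiteness}
\begin{enumerate}
\item The functor $\Omega_{g}$ preserves each of these three properties.
\item The functor $H_{g}$ preserves uniform lower boundedness. It preserves lower boundedness if
$g$ has finitely many eigenvalues on $V$.
\item The functor $M\mapsto E/R$ is also a right inverse of $\Omega_{g}$. The module $E/R$ has any
one of the three properties if and only if some $W$ with $\Omega_{g}(W)=M$ has it.
\end{enumerate}
\end{prop}
\pf
Part 1 holds because $\Omega_{g}(W)$ is stable under $g$ and $L(0)$.

By (\ref{jacobi}) with $l=0$ and by (\ref{derivative}), $[L(0),u(m)]=((\wt u-m-1-\CN)u)(m)$. So
$u(m)$ maps $M^{[\beta]}_{[k]}$ into $H_{g}(M)^{[\beta+m]}_{[k+\wt u-m-1]}$. Now
$H_{g}(M)=\CP\cdot M$ is spanned by the vectors $u(m)w$ with $w\in M$ and $\Re(\wt u-m-1)\ge0$.
Hence it is the sum of its weight spaces, and $H_{g}(M)^{[\alpha]}_{[n]}$ is spanned by images of
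the spaces $M^{[\alpha-m]}_{[k]}$ with $V^{[m]}\ne0$, $\Re(k)\le\Re(n)$ and
$\Im(k)=\Im(n)+\Im(m)$. This proves Part 2.

The module $E/R$ is $\overline{\C}_{+}$-graded with $\Omega_{g}(E/R)=M$, by the argument given for
$H_{g}(M)$. A homomorphism $M\to M'$ sends $R$ to a graded submodule with zero degree $0$ part, so
$E/R$ is functorial. If $\Omega_{g}(W)=M$, the kernel of $F:E\to W$ is contained in $R$. So $E/R$
is a subquotient of $W$, and Part 3 follows.
\epfv

The following examples show that no right inverse of $\Omega_{g}$ preserves grading restriction or
lower boundedness in general, contrary to the last sentences of \cite[Theorems 5.3 and 5.6]{HY}.
The first is modelled on the highest weight modules of Kac and Radul \cite{KR} that are not
quasifinite.

\begin{exam}
{\rm Let $g=1$. Consider the Lie algebra with basis $B^{i}_{m}$ ($i\in\N$, $m\in\Z$) and bracket
\[
[B^{i}_{m},B^{j}_{n}]=((j+1)m-(i+1)n)B^{i+j}_{m+n}.
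\]
The fields $\sum_{m}B^{i}_{m}x^{-m-i-2}$ make it a vertex Lie algebra. So its vacuum module $V$ is
a vertex algebra, and its highest weight modules are weak $V$-modules \cite{DLM3}. There is one
generator of each weight $i+2$, and $V$ is a vertex operator algebra with $L(m)=B^{0}_{m}$.

The highest weight line of a Verma module gives a one-dimensional $A$-module $M=\C w$ with
$B^{k}_{0}w=\frac{1}{(k+1)(k+2)}w$ for all $k$. In any $W$ with $\Omega_{g}(W)=M$,
\[
B^{i}_{1}B^{j}_{-1}w=\frac{1}{i+j+1}\,w.
\]
The Hilbert matrices are nonsingular, so the vectors $B^{j}_{-1}w$, $j\in\N$, are linearly
independent. They all have weight $3/2$. Hence $W$ is not grading restricted.}
\end{exam}

\begin{exam}
{\rm Let $V$ be the Heisenberg vertex operator algebra generated by $b,c,h$, where the nonzero
pairings are $(b,c)=(c,b)=(h,h)=1$. Fix an irrational $a\in(0,1)$, and let $gb=e^{\tpi a}b$,
$gc=e^{-\tpi a}c$ and $gh=h$. The lowest line of the twisted Fock module with $h(0)=\lambda$ (see
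\cite{B}) is an $A$-module. Its weight is $\lambda^{2}/2$ plus a constant, so it can be any complex
number. Since $g$ acts trivially on $A$, we may let $g$ act on this line by any nonzero scalar.

Let $M=\coprod_{j\in\Z_{+}}\C w_{j}$ be a sum of such lines, where $w_{j}$ has weight $-2j$ and
$gw_{j}=e^{-\tpi ja}w_{j}$. Each $M^{[\alpha]}$ has dimension at most $1$, so $M$ is lower
bounded. In any $W$ with $\Omega_{g}(W)=M$ we have $c(1-a)w_{j}=0$ and $[c(1-a),b(a-1)]=1-a$.
Therefore $b(a-1)^{j}w_{j}\ne0$. This vector is fixed by $g$ and has weight $-j(1+a)$. Hence $W$
is not lower bounded.}
\end{exam}

\end{document}
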